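\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Slow Learning in Random Zero-Sum Games:\\ A Cubic Lower Bound for Fictitious Play}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that fictitious play is polynomially slower than standard no-regret learning on almost all large zero-sum games. The known counterexamples to Karlin's conjectured $O(t^{-1/2})$ rate need adversarial tie-breaking or specially designed payoffs. In 2014, Daskalakis and Pan asked whether the rate holds for random payoffs, and reported simulations suggesting that it does.

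We give a negative answer for every bound whose constant is independent of the dimension or polylogarithmic in it. Let the payoffs of an $n\times n$ game be i.i.d.\ with bounded density and finite variance, for instance uniform or Gaussian. With high probability the duality gap is $\Omega(t^{-1/3}/\ln n)$ in every round $t\le n^{3/2}/\ln^3 n$, and accuracy $\epsilon\ge n^{-1/2}$ requires $\Omega(\epsilon^{-3}/\ln^3 n)$ rounds. For bounded integer payoffs and players who keep their strategy when indifferent, we prove a gap of $\Omega(\min\{t^{-1/3},n^{1/4}t^{-1/2}\})$ for all $t$, so the slowdown is permanent. Whether Karlin's rate holds in random games with an unrestricted game-dependent constant remains open.
\end{abstract}

\section{Introduction}

In fictitious play, each player repeatedly best responds to the opponent's past moves. Brown \cite{Brown} proposed it as a method for solving zero-sum games and Robinson \cite{Robinson} proved that it converges. Karlin \cite{Karlin} conjectured that its duality gap after $t$ rounds is $O(t^{-1/2})$. Two findings shape the present view of this conjecture.

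\begin{itemize}
\item[i)] It fails in the worst case. This was shown first with adversarial tie-breaking \cite{DP}, and then without ties, for explicitly constructed matrices \cite{Wang,ALW26}.
\item[ii)] It appears to hold in experiments, including experiments on random matrices \cite{DP,MS}.
\end{itemize}

A natural explanation is that the slow instances are exceptional. Daskalakis and Pan \cite{DP} asked whether fictitious play satisfies Karlin's conjecture when the payoffs are random. Their simulations with i.i.d.\ uniform $[0,1]$ entries pointed to a quadratic rate, that is, about $\epsilon^{-2}$ rounds for accuracy $\epsilon$, and they left a rigorous analysis open.

The benchmark for such a rate is no-regret learning. Multiplicative weights solves every $n\times n$ game with bounded payoffs in $O(\epsilon^{-2}\ln n)$ rounds \cite{FS}. So does a randomized variant of fictitious play that uses only pure strategies \cite{GK}. If the counterexamples were merely exceptional, one might expect fictitious play to match this on a typical game. To our knowledge, the only lower bounds for random games come from the fact that approximate equilibria need large supports \cite{Althofer,KY}. Those bounds apply to every method that adds one pure strategy per round, and so they cannot exceed $\epsilon^{-2}\ln n$.

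\medskip
{\bf Our results.}
We show that fictitious play misses the benchmark by a polynomial factor. For i.i.d.\ payoffs with bounded density and finite variance, with probability at least $1-1/n$, reaching gap $\epsilon$ takes
\[
\Omega\!\left(\min\{\epsilon^{-3},\,n\epsilon^{-1}\}/\ln^3 n\right)
\]
rounds, whatever the first moves are (Theorem \ref{thm:main} and Corollary \ref{cor:main}). This covers the uniform payoffs of \cite{DP}. For bounded integer payoffs, such as random win-lose games, ties matter. If players switch only when they strictly gain, we prove a bound of $\Omega(\min\{\epsilon^{-3},\sqrt n\,\epsilon^{-2}\})$ rounds for every $\epsilon>0$ (Theorem \ref{thm:integer}).

These results settle the question for bounds that depend on the dimension at most polylogarithmically. Karlin's conjecture as stated in \cite{DP} allows an arbitrary constant for each game. We neither prove nor refute that version for random games. We show that the constant, if finite, is at least $n^{1/4}$ up to logarithms.

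The proof builds on an idea of Bailey and Piliouras \cite{BP}, who analyzed gradient descent in $2\times2$ games through an energy of the cumulative payoff vectors. They cut the trajectory into pieces, showed that each piece raises the energy by a constant, and showed that the length of a piece is proportional to the energy. Time is then quadratic in the energy.

We use the same accounting in high dimension, charging energy each time a \emph{new} strategy is played. After $k$ strategies have been used, the energy $H$ is at least about $k$ (Theorem \ref{thm:entry}). In a random game, $k$ strategies can fill only $O(H\sqrt k)$ rounds (Lemma \ref{lem:sparse}). Hence $t$ is at most about $H^{3/2}$, and the gap $H/t$ is at least about $t^{-1/3}$. The first step is the difficult one. A new strategy raises the energy only by the margin with which it overtakes the old ones, and we must exclude tiny margins along a trajectory that is itself a function of the matrix.

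\section{Preliminaries}

A zero-sum game is a matrix $A\in\R^{n\times n}$ with rows $a_1,\dots,a_n$. The row player maximizes $x\cdot Ay$ over probability vectors $x$, and the column player minimizes it over probability vectors $y$. The duality gap
\[
\Gap(x,y)=\max_i\,(Ay)_i-\min_j\,(A^\intercal x)_j
\]
is nonnegative, and it vanishes exactly at Nash equilibria. When a vector already carries a subscript, we write its coordinates in parentheses.

\subsection{Fictitious Play}

Let $X_0=Y_0=0$. In round $t\ge1$,
\begin{equation}\tag{Fictitious Play}
\begin{aligned}
i_t&\in\argmax_i\,(AY_{t-1})_i, &\qquad X_t&=X_{t-1}+e_{i_t},\\
j_t&\in\argmin_j\,(A^\intercal X_{t-1})_j, & Y_t&=Y_{t-1}+e_{j_t}.
\end{aligned}
\end{equation}
A \emph{run} is any sequence obeying these rules. In particular, $(i_1,j_1)$ is arbitrary. A run is \emph{inertial} if each player repeats the previous strategy whenever it is still a best response. We write
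\[
\Gap_t=\Gap(X_t/t,Y_t/t),\qquad k_t=\max\{|\{i_1,\dots,i_t\}|,\ |\{j_1,\dots,j_t\}|\}.
\]

\subsection{Random Games}

The entries of $A$ are independent with a common law $\nu$ that does not depend on $n$. We consider two models.
\begin{itemize}
\item In a \emph{continuous random game}, $\nu$ has a bounded density and finite variance.
\item In an \emph{integer random game}, $\nu$ is supported on finitely many integers and is not a point mass.
\end{itemize}
Adding a constant to all entries changes neither the runs nor their gaps, so in the proofs we center $\nu$ at mean zero. In the integer model, differences of entries remain integers. Replacing $A$ by $-A^\intercal$ exchanges the players and gives a random game of the same type.

Throughout, $n$ is larger than a threshold depending only on $\nu$. The letters $c$ and $C$ denote positive constants that depend only on $\nu$ and may change from line to line. We write $\mu=\nu^{\otimes n}$ for the law of a row.

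\section{The Geometry of Fictitious Play}

The players' decisions are determined by the payoff vectors $AY_t$ and $-A^\intercal X_t$. Their \emph{energy} is
\[
H_t=\max_i\,(AY_t)_i+\max_j\,(-A^\intercal X_t)_j=t\cdot\Gap_t .
\]
This is the energy of \cite{BP} with the regularizer removed, and it equals the sum of the two players' regrets. Our main technical result says that using many strategies costs energy.

\begin{thm}\label{thm:entry}
Let $A$ be a continuous random game. With probability at least $1-24/n^2$, every run satisfies
\[
k_t\le C\left(\max\{\|X_t\|_\infty,\|Y_t\|_\infty\}\ln n+H_t\ln^3n\right)
\]
for all $1\le t\le n^2$ with $k_t\le n/8$.
\end{thm}

The proof is in Appendix \ref{app:entry}. The rest of this section gives the two simpler facts that we need about the energy.

\subsection{Energy Changes Only at Switches}

The following identity is known; see \cite{ALW21,Wang} for versions of it.

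\begin{lem}\label{lem:energy}
In every game and every run, for all $t\ge1$,
\[
H_t-H_{t-1}=\Big[\max_i\,(AY_t)_i-(AY_t)_{i_t}\Big]+\Big[(A^\intercal X_t)_{j_t}-\min_j\,(A^\intercal X_t)_j\Big].
\]
In particular, $H_t$ is nondecreasing.
\end{lem}

\begin{proof}
Since $i_t$ and $j_t$ are best responses,
\[
(AY_t)_{i_t}=\max_i\,(AY_{t-1})_i+A_{i_tj_t},\qquad
(A^\intercal X_t)_{j_t}=\min_j\,(A^\intercal X_{t-1})_j+A_{i_tj_t}.
\]
Thus $(AY_t)_{i_t}-(A^\intercal X_t)_{j_t}=H_{t-1}$. Subtract this from $H_t$.
\end{proof}

\subsection{Sparse Strategies Are Exploitable}

The next lemma is a Euclidean form of the support bounds in \cite{Althofer,KY}. It is proved in Appendix \ref{app:sparse}.

\begin{lem}\label{lem:sparse}
In either model there are constants $b,p>0$ and $\kappa\in(0,1/8]$ such that the following holds with probability at least $1-e^{-cn}$. For every $w\in\R^n$ with at most $\kappa n$ nonzero coordinates, at least $pn$ rows satisfy $(Aw)_i\ge b\|w\|_2$ and at least $pn$ columns satisfy $(A^\intercal w)_j\le-b\|w\|_2$.
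\end{lem}

Put $K=\lfloor\kappa n\rfloor$. On this event, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sparse}
H_t\ge b\,(\|X_t\|_2+\|Y_t\|_2)\ge\frac{2bt}{\sqrt{k_t}}\qquad\text{whenever }k_t\le K.
\end{equation}

\section{$\tilde\Omega(t^{2/3})$ Regret in Large Random Games}

\begin{thm}\label{thm:main}
Let $A$ be a continuous random game. With probability at least $1-1/n$, every run satisfies
\[
\Gap_t\ge c\,\min\left\{\frac{1}{t^{1/3}\ln n},\ \frac{n}{t\ln^3n}\right\}\qquad\text{for all }t\ge1.
\]
\end{thm}

Solving for $t$, and evaluating the bound at $t=\lfloor n^{3/2}/\ln^3n\rfloor$, gives the following.

\begin{cor}\label{cor:main}
Let $A$ be a continuous random game. With probability at least $1-1/n$, every run has both of these properties:
\begin{enumerate}
\item For every $\epsilon>0$, if $\Gap_t\le\epsilon$ then $t\ge c\min\{\epsilon^{-3},n\epsilon^{-1}\}/\ln^3n$.
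\item $\sup_t\sqrt t\,\Gap_t\ge c\,n^{1/4}/\ln^{3/2}n$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conclusions of Theorem \ref{thm:entry} and Lemma \ref{lem:sparse} hold together with probability at least $1-1/n$. Assume both and fix a run. Let $t^*$ be the largest $t\le n^2$ with $k_t\le K$.

Suppose that $t\le t^*$. By \eqref{eq:sparse}, both $\|X_t\|_\infty$ and $\|Y_t\|_\infty$ are at most $H_t/b$. Theorem \ref{thm:entry} therefore gives
\begin{equation}\label{eq:count}
k_t\le CH_t\ln^3n.
\end{equation}
Using \eqref{eq:sparse} again,
\begin{equation}\label{eq:cubic}
4b^2t^2\le k_tH_t^2\le CH_t^3\ln^3n,
\end{equation}
so $H_t\ge ct^{2/3}/\ln n$.

Suppose instead that $t>t^*$. If $t^*<n^2$, then $k_{t^*}=K$, and \eqref{eq:count} gives $H_{t^*}\ge cn/\ln^3n$. If $t^*=n^2$, the same bound follows from \eqref{eq:cubic}. By Lemma \ref{lem:energy}, $H_t\ge H_{t^*}\ge cn/\ln^3n$. In both cases, dividing by $t$ proves the theorem.
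\end{proof}

Theorem \ref{thm:main} charges each strategy once, so its bound on the energy stops growing after a constant fraction of the strategies has appeared. With integer payoffs and inertia, every switch can be charged. This gives a bound that remains strong as $t\to\infty$.

\begin{thm}\label{thm:integer}
Let $A$ be an integer random game. With probability at least $1-e^{-cn}$, every inertial run satisfies
\[
\Gap_t\ge c\,\min\left\{t^{-1/3},\ n^{1/4}\,t^{-1/2}\right\}\qquad\text{for all }t\ge1.
\]
In particular, $\liminf_{t\to\infty}\sqrt t\,\Gap_t\ge c\,n^{1/4}$.
\end{thm}

The proof, in Appendix \ref{app:integer}, cuts the run into windows that each use $\Theta(n)$ strategies. Each window raises the energy by $\Omega(n)$. Apart from the plays of a bounded number of strategies, each lasts $O(\sqrt n\,H_t)$ rounds.

\section{Related Work}

\textit{Worst-case rates for fictitious play.}
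Shapiro \cite{Shapiro} extracted the rate $O(t^{-1/(m+n-2)})$ for $m\times n$ games from Robinson's proof. Daskalakis and Pan \cite{DP} obtained a gap of order $t^{-1/n}$ on the identity matrix with adversarial tie-breaking. Wang \cite{Wang} built a $10\times10$ game with gap of order $t^{-1/3}$ and no ties after the first round. Abernethy, Lazarsfeld and Wibisono \cite{ALW26} extended this to $t^{-1/k}$ for every $k$. Those results concern particular matrices as $t\to\infty$, whereas ours concern almost all matrices of a large size. Our exponent $1/3$ also has a different source from Wang's, which comes from nested rock-paper-scissors cycles.

\textit{Energy arguments.}
Comparing the energy gained in a piece of the trajectory with the length of that piece is the method of \cite{BP}. Related arguments establish Karlin's rate for diagonal matrices with lexicographic tie-breaking \cite{ALW21} and for symmetric play in generalized rock-paper-scissors games \cite{LPSW}. The paper \cite{ALW21} also proves a matching lower bound for the identity matrix.

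\textit{Random games.}
Jonasson \cite{Jonasson} showed that optimal strategies in Gaussian games have supports of linear size. Klein and Young \cite{KY} used random matrices to prove that methods which add one strategy per iteration need $\Omega(\epsilon^{-2}\ln n)$ iterations. This is the closest earlier lower bound that we know of. We improve on it for fictitious play by showing that the support grows much more slowly than one strategy per round unless the gap is large.

\textit{Records and first passage.}
Along a fixed sequence of columns, the cumulative payoff of a random row is a walk in a random scenery. Relating the records of a process to its running maximum is a standard way to estimate persistence probabilities \cite{Molchan,AGP}. Lemma \ref{lem:overshoot} borrows this idea. It must hold for every path and every moving boundary, so it cannot use the stationarity available in those works.

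\section{Conclusion}

Slow convergence of fictitious play does not require a specially designed game. On large random games it needs at least about $\epsilon^{-3}$ rounds, while no-regret methods need about $\epsilon^{-2}$. Approaching equilibrium requires many strategies, and bringing them into play adds regret that is never recovered.

We have not proved a matching upper bound. Theorem \ref{thm:main} ignores all returns to old strategies, so the true rate may be slower still. It also remains open whether $\sup_t\sqrt t\,\Gap_t$ is finite for almost every game of a fixed size.

\begin{thebibliography}{99}
\small
\bibitem{ALW21} J.~Abernethy, K.~A.~Lai and A.~Wibisono. Fast convergence of fictitious play for diagonal payoff matrices. In \emph{SODA}, 2021.
\bibitem{ALW26} J.~Abernethy, J.~Lazarsfeld and A.~Wibisono. Arbitrarily slow polynomial convergence of fictitious play. arXiv:2610.08768, 2026.
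\bibitem{Althofer} I.~Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.} 199, 1994.
\bibitem{AGP} F.~Aurzada, N.~Guillotin-Plantard and F.~P\`ene. Persistence probabilities for stationary increment processes. \emph{Stochastic Process. Appl.} 128, 2018.
\bibitem{BP} J.~P.~Bailey and G.~Piliouras. Fast and furious learning in zero-sum games: Vanishing regret with non-vanishing step sizes. In \emph{NeurIPS}, 2019. arXiv:1905.04532.
\bibitem{Brown} G.~W.~Brown. Iterative solution of games by fictitious play. In \emph{Activity Analysis of Production and Allocation}. Wiley, 1951.
\bibitem{DP} C.~Daskalakis and Q.~Pan. A counter-example to Karlin's strong conjecture for fictitious play. In \emph{FOCS}, 2014.
\bibitem{DGL} L.~Devroye, L.~Gy\"orfi and G.~Lugosi. \emph{A Probabilistic Theory of Pattern Recognition}. Springer, 1996.
\bibitem{FS} Y.~Freund and R.~E.~Schapire. Adaptive game playing using multiplicative weights. \emph{Games Econom. Behav.} 29, 1999.
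\bibitem{GK} M.~D.~Grigoriadis and L.~G.~Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. \emph{Oper. Res. Lett.} 18, 1995.
\bibitem{Jonasson} J.~Jonasson. On the optimal strategy in a random game. \emph{Electron. Commun. Probab.} 9, 2004.
\bibitem{Karlin} S.~Karlin. \emph{Mathematical Methods and Theory in Games, Programming, and Economics}. Addison-Wesley, 1959.
\bibitem{KY} P.~Klein and N.~E.~Young. On the number of iterations for Dantzig--Wolfe optimization and packing-covering approximation algorithms. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{LPSW} J.~Lazarsfeld, G.~Piliouras, R.~Sim and A.~Wibisono. Fast and furious symmetric learning in zero-sum games: Gradient descent as fictitious play. In \emph{COLT}, 2025.
\bibitem{MS} E.~Markakis and C.~Santorinaios. Do not discretize, optimize: Almost greedy fictitious play. arXiv:2606.12149, 2026.
\bibitem{Molchan} G.~M.~Molchan. Maximum of a fractional Brownian motion: Probabilities of small values. \emph{Comm. Math. Phys.} 205, 1999.
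\bibitem{Robinson} J.~Robinson. An iterative method of solving a game. \emph{Ann. of Math.} 54, 1951.
\bibitem{Rogozin} B.~A.~Rogozin. On the increase of dispersion of sums of independent random variables. \emph{Theory Probab. Appl.} 6, 1961.
\bibitem{Shapiro} H.~N.~Shapiro. Note on a computation method in the theory of games. \emph{Comm. Pure Appl. Math.} 11, 1958.
\bibitem{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Wang} Y.~Wang. Tie-breaking agnostic lower bound for fictitious play. arXiv:2507.09902, 2025.
\end{thebibliography}

\appendix

\section{Sparse Vectors and Random Matrices}\label{app:sparse}

\begin{lem}\label{lem:vc}
For every $\eta>0$ there is $\kappa(\eta)\in(0,1/8]$ such that, for large $n$, the following holds with probability at least $1-8e^{-\eta^2n/64}$. For every $w$ with at most $\kappa(\eta)n$ nonzero coordinates and every interval $I\subseteq\R$,
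\[
\Big|\tfrac1n\,|\{i:a_i\cdot w\in I\}|-\mu\{a:a\cdot w\in I\}\Big|\le\eta .
\]
\end{lem}

\begin{proof}
We use the Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{DGL}. If a class of sets picks out at most $N$ subsets of any $n$ points, then the empirical measure of $n$ i.i.d.\ points is within $\eta$ of their law on the whole class, except with probability $8Ne^{-\eta^2n/32}$.

Let $d=\lfloor\kappa n\rfloor$. Each set $\{a:a\cdot w\in I\}$ is an intersection of two halfspaces in the same $d$ coordinates. Halfspaces in $\R^d$ have VC dimension $d+1$, so Sauer's lemma gives
\[
N\le\binom nd\Big(\frac{en}{d+1}\Big)^{2(d+1)}\le\Big(\frac{en}{d+1}\Big)^{3(d+1)}\le e^{6\kappa\ln(e/\kappa)\,n}.
\]
Choose $\kappa\le1/8$ with $6\kappa\ln(e/\kappa)\le\eta^2/64$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Let $\|w\|_2=1$, let $a\sim\mu$, and put $\xi=a\cdot w$. Let $\varepsilon_j$ be independent random signs. Symmetrization, Jensen's inequality and Khintchine's inequality give
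\[
\E|\xi|\ge\tfrac12\,\E\Big|\sum_j\varepsilon_jw_j\,|a(j)|\Big|\ge\tfrac12\,\E|A_{11}|\cdot\E\Big|\sum_j\varepsilon_jw_j\Big|\ge\tfrac14\,\E|A_{11}|.
\]
Set $b=\E|A_{11}|/16$. Since $\xi$ has mean zero, its positive part has mean at least $2b$. By Cauchy--Schwarz,
\[
2b\le b+\big(\E A_{11}^2\cdot\Prob(\xi\ge b)\big)^{1/2}.
\]
Hence $\Prob(\xi\ge b)\ge 2p$, where $p=b^2/(2\,\E A_{11}^2)$. Apply Lemma \ref{lem:vc} with $\eta=p$, once to $A$ and $w$ and once to $A^\intercal$ and $-w$.
\end{proof}

\section{Details of Theorem \ref{thm:entry}}\label{app:entry}

Sections \ref{sec:partition} and \ref{sec:overshoot} concern an arbitrary deterministic sequence of columns $j_1,\dots,j_T$, with counts $Y_s=e_{j_1}+\dots+e_{j_s}$, and an integer $\ell\ge2$. Section \ref{sec:reveal} returns to fictitious play.

\subsection{Partitioning the Rounds}\label{sec:partition}

For each $L\in\{1,2,4,\dots\}$, partition the rounds into consecutive intervals called \emph{$L$-blocks}, starting from round $1$. A column is \emph{heavy} in an $L$-block if it is played there at least $L$ times. A block \emph{closes} in the first round in which it has $\ell$ heavy columns, and the next block starts in the following round. A closed block has exactly $\ell$ heavy columns. The last block may remain open, and then it has fewer.

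Let $N_L(s)$ be the number of rounds $r\le s$ in the $L$-block of $s$ with $j_r=j_s$. The \emph{level} of $s$ is the largest $L$ with $N_L(s)\ge L$. It exists because $N_1(s)\ge1$, and it is at most $Y_s(j_s)$. A round of level $L$ is \emph{early} if it lies in the first $L$-block, and \emph{regular} otherwise. Whether $s$ is regular depends only on $j_1,\dots,j_s$.

\begin{lem}\label{lem:blocks}
Each $L$-block contains at most $4\ell L$ rounds of level $L$. At most $8\ell\|Y_t\|_\infty$ of the first $t$ rounds are early.
\end{lem}

\begin{proof}
Let $B$ be an $L$-block. If $B$ met three consecutive $2L$-blocks, the middle one would be closed, would lie in $B$, and would end before $B$ does. Its $\ell$ heavy columns would then have closed $B$ sooner. So $B$ meets at most two $2L$-blocks.

If $s\in B$ has level $L$, then $j_s$ is heavy in $B$ and $N_{2L}(s)<2L$. For a given column and a given $2L$-block, fewer than $2L$ rounds satisfy this inequality. There are thus at most $\ell\cdot2\cdot2L$ such rounds $s$. For the second claim, sum $4\ell L$ over the powers of two $L\le\|Y_t\|_\infty$.
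\end{proof}

\subsection{Small Overshoots Are Rare}\label{sec:overshoot}

Fix any real numbers $M_1,\dots,M_T$. For $a\sim\mu$, let
\[
Z_s=a\cdot Y_s-M_s,\qquad\tau=\min\{s\le T:Z_s>0\},
\]
with $\tau=\infty$ if there is no such $s$. Thus $\tau$ is the first round in which a random row passes the boundary $M$, and $Z_\tau$ is its overshoot.

\begin{lem}\label{lem:overshoot}
Suppose that $\nu$ has a bounded density. There is $C_1\ge1$, depending only on $\nu$, such that for all $\delta\in(0,1]$,
\[
\Prob(\tau\le T,\ \tau\text{ regular},\ Z_\tau\le\delta)\le C_1\,\delta\,\ell\ln^2(2T)\,\Prob(\tau\le T)+Te^{-\ell/8}.
\]
\end{lem}

The idea is to take a row that barely passes the boundary and raise its payoff against a recently heavy column. The modified row then exceeds its own older values of $Z$ by a wide margin. A single row cannot do this often without making $Z$ large.

\begin{proof}
Let $\rho$ bound the density. Let $I_0$ be the interval between the $1/8$ and $5/8$ quantiles of $\nu$, and $I_1$ the interval between the $6/8$ and $7/8$ quantiles. Then $\nu(I_0)=1/2$ and $\nu(I_1)=1/8$. There are constants $0<\theta<\Theta$ with
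\[
\theta\le x'-x\le\Theta-1\qquad\text{for all }x\in I_0,\ x'\in I_1.
\]

Let $G$ be the event that every closed block, for every $L$, has at least $\ell/4$ heavy columns $j$ with $a(j)\in I_0$. A closed $L$-block has at least $\ell L$ rounds, so there are at most $2T/\ell\le T$ closed blocks in total. Hoeffding's inequality gives
\begin{equation}\label{eq:G}
\Prob(G^c)\le Te^{-\ell/8}.
\end{equation}

Fix $L$ and let $B_1,\dots,B_m$ be the $L$-blocks. Put $R_0=0$ and
\[
R_q=\max\big(\{0\}\cup\{Z_r:r\in B_1\cup\dots\cup B_q\}\big).
\]
A regular round $s$ of level $L$ lies in some $B_q$ with $q\ge2$. For such a round define
\[
W_s=\begin{cases}1/Z_s&\text{if }R_{q-2}+\theta L\le Z_s\le\Theta T,\\0&\text{otherwise.}\end{cases}
\]

\textbf{Step 1: Raising one coordinate.}
Let $j$ be heavy in $B_{q-1}$. We claim that
\begin{equation}\label{eq:raise}
\Prob(\tau=s,\ Z_s\le\delta,\ a(j)\in I_0)\le8\rho\Theta\delta\,\E W_s.
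\end{equation}
Condition on all coordinates except $a(j)$, and regard $Z_r$, $R_q$ and $W_s$ as functions of $a(j)$. The condition $0<Z_s\le\delta$ confines $a(j)$ to an interval of length $\delta/Y_s(j)$. So the conditional probability of the event in \eqref{eq:raise} is at most $\rho\delta/Y_s(j)$.

If this conditional probability is positive, choose $x\in I_0$ at which the event holds. For any $x'\in I_1$, put $d=x'-x$. Then $Z_r(x')=Z_r(x)+dY_r(j)$ for every $r$. Since $\delta\le1\le Y_s(j)$,
\[
dY_s(j)<Z_s(x')\le\Theta Y_s(j)\le\Theta T.
\]
Every round $r$ before $B_{q-1}$ has $Z_r(x)\le0$ and $Y_r(j)\le Y_s(j)-L$. Also $Y_s(j)-L\ge0$. Hence
\[
R_{q-2}(x')\le d\,(Y_s(j)-L)\le Z_s(x')-\theta L.
\]
It follows that $W_s\ge1/(\Theta Y_s(j))$ on all of $I_1$. The conditional mean of $W_s$ is therefore at least $1/(8\Theta Y_s(j))$, which proves \eqref{eq:raise}.

On $G$, at least $\ell/4$ of the $\ell$ heavy columns of $B_{q-1}$ have $a(j)\in I_0$. Summing \eqref{eq:raise} over the heavy columns and dividing by $\ell/4$ gives
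\begin{equation}\label{eq:oneround}
\Prob(\tau=s,\ Z_s\le\delta,\ G)\le32\rho\Theta\delta\,\E W_s.
\end{equation}

\textbf{Step 2: Summing over rounds.}
Let $\varphi(u)=1/\max\{u,\theta\}$ on $[0,\Theta T]$, and $\varphi=0$ elsewhere. If $W_s>0$, the interval $[Z_s-\theta L,Z_s]$ lies in $[R_{q-2},R_q]$, and $\varphi\ge1/Z_s$ on it. So in all cases
\[
\theta L\,W_s\le\int_{R_{q-2}}^{R_q}\varphi(u)\,du.
\]
By Lemma \ref{lem:blocks}, each $q$ occurs for at most $4\ell L$ rounds $s$. The intervals $[R_{q-2},R_q]$ cover almost every point at most twice, and $R_m=0$ unless $\tau\le T$. Therefore
\begin{equation}\label{eq:sum}
\sum_{s\text{ regular of level }L}W_s\le\frac{8\ell}{\theta}\int_0^{R_m}\varphi(u)\,du\le\frac{8\ell}{\theta}\Big(1+\ln\frac{\Theta T}{\theta}\Big)\one\{\tau\le T\}.
\end{equation}
There are at most $1+\log_2T$ levels. Combining \eqref{eq:G}, \eqref{eq:oneround} and \eqref{eq:sum} proves the lemma.
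\end{proof}

\subsection{New Strategies Increase the Energy}\label{sec:reveal}

We now reveal the rows of $A$ in the order in which they are first played. We will use the following identity. If $E$ is exponential with mean one, $0\le\alpha\le\beta\le\infty$ and $z>0$, then
\begin{equation}\label{eq:exp}
\E\Big[z^{\one\{\alpha\le E<\beta\}}\exp\big(-(z-1)(\min\{E,\beta\}-\alpha)_+\big)\Big]=1.
\end{equation}
This is trivial for $\alpha=\infty$. Otherwise, the cases $E<\alpha$, $\alpha\le E<\beta$ and $E\ge\beta$ contribute $1-e^{-\alpha}$, $e^{-\alpha}(1-e^{-z(\beta-\alpha)})$ and $e^{-\alpha}e^{-z(\beta-\alpha)}$.

\begin{proof}[Proof of Theorem \ref{thm:entry}]
Almost surely, no two rows and no two columns have equal inner products with any nonzero integer vector. A run is then determined by $(i_1,j_1)$. We fix this pair and count rows, taking a union bound at the end. Set
\[
\ell=\lceil32\ln n\rceil,\qquad\delta=\frac{1}{128\,e\,C_1\,\ell\ln^2(2n^2)}.
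\]
Let $P_s=\{i_1,\dots,i_s\}$ and
\[
U_s=\max_{i\in P_s}a_i\cdot Y_s,\qquad V_s=\max_{i\notin P_s}a_i\cdot Y_s,\qquad M_s=\max\{U_s,V_s\}=a_{i_{s+1}}\cdot Y_s.
\]
Call round $s$ an \emph{entry} if $V_s>U_s$, that is, if $i_{s+1}$ is a new row. An entry is \emph{cheap} if $V_s\le U_s+\delta$. By Lemma \ref{lem:energy}, an entry that is not cheap has $H_s-H_{s-1}>\delta$.

Fix an integer $1\le k\le n/8$. Let $\sigma$ be the round of the $k$-th entry, or $n^2$ if fewer than $k$ entries occur by then. For $s\le\sigma$, the number $u_s=n-|P_s|$ of unplayed rows lies in $[n/2,n]$. Let $N$ be the number of cheap entries in regular rounds $s\le\sigma$. We will show that
\begin{equation}\label{eq:cheap}
\Prob(N\ge k/2)\le2e^{-k/5}.
\end{equation}

\textbf{Step 1: The law of the unplayed rows.}
Let $\cF_s$ be generated by $i_1,\dots,i_s$ and the rows $a_{i_1},\dots,a_{i_s}$. The column player's payoff vector involves only rows that have been played. Hence $\cF_s$ determines $j_1,\dots,j_s$, the numbers $M_1,\dots,M_{s-1}$ and $U_s$, and the events $\{s\le\sigma\}$ and $\{s\text{ is regular}\}$. Define $\cK_0=\R^n$ and
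\[
\cK_s=\{a:a\cdot Y_r\le M_r\text{ for }1\le r\le s\},\qquad
\cQ_s=\{a\in\cK_{s-1}:M_s<a\cdot Y_s\le M_s+\delta\}.
\]
Fix a possible sequence $i_1,\dots,i_s$ and the values of those rows. These determine $\cK_{s-1}$. Up to a null set, the run starts with this sequence exactly when all rows lie in $\cK_{s-1}$. Consequently, given $\cF_s$, the unplayed rows are independent, each with law $\mu$ conditioned on $\cK_{s-1}$.

For $s\le\sigma$, define the nonincreasing function
\[
\Lambda_s(x)=-u_s\ln\frac{\mu(\cK_{s-1}\cap\{a:a\cdot Y_s\le x\})}{\mu(\cK_{s-1})}\in[0,\infty].
\]
Given $\cF_s$, the variable $V_s$ has the continuous distribution function $e^{-\Lambda_s}$. So $E_s=\Lambda_s(V_s)$ is conditionally exponential with mean one. Put $\alpha_s=\Lambda_s(U_s+\delta)$ and $\beta_s=\Lambda_s(U_s)$. Almost surely, $s$ is an entry exactly when $E_s<\beta_s$, and a cheap entry exactly when $\alpha_s\le E_s<\beta_s$.

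Let $h_s=\min\{E_s,\beta_s\}$ and $h'_s=(h_s-\alpha_s)_+$. Then
\begin{equation}\label{eq:h}
h_s=\Lambda_s(M_s)=u_s\ln\frac{\mu(\cK_{s-1})}{\mu(\cK_s)}.
\end{equation}
Since $U_s\le M_s$, we have $\alpha_s\ge\Lambda_s(M_s+\delta)$, and so
\begin{equation}\label{eq:hprime}
h'_s\le\Lambda_s(M_s)-\Lambda_s(M_s+\delta)=u_s\ln\Big(1+\frac{\mu(\cQ_s)}{\mu(\cK_s)}\Big)\le n\,\frac{\mu(\cQ_s)}{\mu(\cK_s)}.
\end{equation}

\textbf{Step 2: Two martingales.}
The variables $h_s$ and $h'_s$, and the indicators of an entry and of a cheap entry in round $s$, are $\cF_{s+1}$-measurable. We may therefore apply \eqref{eq:exp} conditionally on $\cF_s$ and multiply over rounds. First use $(z,\alpha,\beta)=(1/2,0,\beta_s)$ in all rounds $s\le\sigma$, which contain at most $k$ entries. Then use $(z,\alpha,\beta)=(2,\alpha_s,\beta_s)$ in the regular rounds $s\le\sigma$. With
\[
\Sigma=\sum_{s\le\sigma}h_s,\qquad\Sigma'=\sum_{s\le\sigma,\ s\text{ regular}}h'_s,
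\]
we obtain $\E\,e^{\Sigma/2}\le2^k$ and $\E\big[2^Ne^{-\Sigma'}\big]=1$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Prob(\Sigma>4k)\le e^{-k},\qquad\Prob(N\ge k/2,\ \Sigma'\le k/8)\le2^{-k/2}e^{k/8}\le e^{-k/5}.
\end{equation}

\textbf{Step 3: Comparing the two sums.}
Suppose that $\Sigma\le4k$. Since $u_s\ge n/2$, telescoping \eqref{eq:h} gives $\mu(\cK_\sigma)\ge e^{-8k/n}$. Thus $\mu(\cK_s)\ge1/e$ for all $s\le\sigma$, and $1-\mu(\cK_\sigma)\le8k/n$.

Lemma \ref{lem:overshoot} is an inequality between $\mu$-measures of sets, valid for every sequence of columns and every boundary. We may therefore apply it to the realized sequence $(j_s,M_s)_{s\le\sigma}$. In its notation, $\cQ_s=\{\tau=s,\ Z_s\le\delta\}$ and $\cK_\sigma=\{\tau>\sigma\}$. Together with \eqref{eq:hprime}, it gives
\[
\Sigma'\le en\Big(C_1\delta\ell\ln^2(2n^2)\,\frac{8k}{n}+n^2e^{-\ell/8}\Big)\le\frac k{16}+\frac en\le\frac k8.
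\]
Now \eqref{eq:cheap} follows from \eqref{eq:markov}.

\textbf{Step 4: Counting the entries.}
Let $k_0=\lceil20\ln n\rceil$. Summing \eqref{eq:cheap} shows that, except with probability $12n^{-4}$, we have $N<k/2$ for every $k$ in $[k_0,n/8]$. Assume this.

Let $t\le n^2$ with $|P_t|\le n/8$, and put $k=|P_t|-1$. This is the number of entries before round $t$. If $k\ge k_0$, more than $k/2$ of these entries are early or not cheap. At most $8\ell\|Y_t\|_\infty$ are early, by Lemma \ref{lem:blocks}, and at most $H_t/\delta$ are not cheap. Whether or not $k\ge k_0$, we conclude that
\[
|P_t|\le k_0+16\ell\|Y_t\|_\infty+\frac{2H_t}{\delta}\le C\left(\|Y_t\|_\infty\ln n+H_t\ln^3n\right),
\]
where we used $\|Y_t\|_\infty\ge1$. The same argument for $-A^\intercal$ counts the columns. A union bound over the two players and the $n^2$ pairs $(i_1,j_1)$ gives failure probability at most $24/n^2$.
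\end{proof}

\section{Proof of Theorem \ref{thm:integer}}\label{app:integer}

For $w\in\R^n$ and an integer $R\ge1$, let $\|w\|_{(R)}$ be the Euclidean norm of $w$ after deleting its $R$ coordinates of largest absolute value. The constants $b,p,\kappa$ and the integer $K=\lfloor\kappa n\rfloor$ are those of Lemma \ref{lem:sparse}.

\begin{lem}\label{lem:slab}
For an integer random game there are constants $R$ and $\kappa'>0$ such that the following holds with probability at least $1-e^{-cn}$. Suppose that $w$ has at most $\kappa'n$ nonzero coordinates, and that more than $\kappa n/4$ of the numbers $a_i\cdot w$ lie in an interval of length $h$. Then $\|w\|_{(R)}\le\sqrt R\,h$.
\end{lem}

\begin{proof}
Write $Q(\xi,\lambda)=\sup_u\Prob(u\le\xi\le u+\lambda)$. The Kolmogorov--Rogozin inequality \cite{Rogozin} states that for independent $\xi_j$ and $0<\lambda_j\le\lambda$,
\[
Q\Big(\sum_j\xi_j,\lambda\Big)\le C_0\,\lambda\Big(\sum_j\lambda_j^2\,\big(1-Q(\xi_j,\lambda_j)\big)\Big)^{-1/2},
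\]
with an absolute constant $C_0$.

We may assume that $\lambda=\|w\|_{(R)}/\sqrt R$ is positive. Let $a\sim\mu$. For $w_j\ne0$ take $\xi_j=w_ja(j)$ and $\lambda_j=\min\{|w_j|,\lambda\}/2$. Distinct values of $\xi_j$ are at least $|w_j|$ apart, so $Q(\xi_j,\lambda_j)\le\pi$, where $\pi<1$ is the largest atom of $\nu$.

We have $\sum_j\min\{|w_j|,\lambda\}^2\ge R\lambda^2$. This is clear if $R$ coordinates have absolute value at least $\lambda$. Otherwise the sum is at least $\|w\|_{(R)}^2=R\lambda^2$. Hence
\[
Q(a\cdot w,\lambda)\le\frac{2C_0}{\sqrt{R(1-\pi)}}\le\frac\kappa8
\]
for a large constant $R$. Apply Lemma \ref{lem:vc} with $\eta=\kappa/8$, and let $\kappa'$ be the constant it provides. No interval of length $\lambda$ then contains more than $\kappa n/4$ of the numbers $a_i\cdot w$. So $h>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
Let $\beta$ bound the absolute values of the centered entries, and set
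\[
\gamma=\min\Big\{\frac12,\ \frac{b}{4(\beta+1)\sqrt{2R+1}}\Big\}.
\]
With probability at least $1-e^{-cn}$, the following all hold for both $A$ and $-A^\intercal$:
\begin{itemize}
\item the conclusions of Lemmas \ref{lem:sparse} and \ref{lem:slab};
\item every row has average at most $\gamma$, by Hoeffding's inequality;
\item the operator norm is at most $C\sqrt n$. For independent, bounded, centered entries this fails with probability at most $2e^{-n}$ \cite[Theorem 4.4.5]{Vershynin}.
\end{itemize}
Assume these properties. Fix an inertial run and a round $t$, and write $H=H_t$.

Both brackets in Lemma \ref{lem:energy} are integers, and an inertial player switches only when the corresponding bracket is positive. So the first $t$ rounds contain at most $H$ switches, and $k_t\le H+1$. Also $H\ge H_1\ge2b$ by \eqref{eq:sparse}, so $k_t\le CH$. If $k_t\le K$, then \eqref{eq:sparse} gives $H\ge ct^{2/3}$ and we are done.

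Assume from now on that $k_t>K$, so that $H\ge K\ge cn$. Let $v$ be the value of the centered game. Exchanging the players if necessary, assume $v\ge0$. Let $x^*$ be an optimal strategy of the row player, so that every coordinate of $A^\intercal x^*$ is at least $v$.

\textbf{Step 1: Many rows stay near the top.}
Let $S$ index the $K$ largest coordinates of $x^*$, and let $\xi$ be the smallest of these coordinates. Write $x^*=x'+x''$, with $x'$ supported on $S$ and $x''$ off $S$. By Lemma \ref{lem:sparse}, at least $pn$ columns satisfy $(A^\intercal x')_j\le-b\|x'\|_2$. Since $A^\intercal x^*\ge0$, these columns satisfy $(A^\intercal x'')_j\ge b\|x'\|_2$. The operator norm bound then gives $\|x'\|_2\le C\|x''\|_2$. Therefore
\[
n^{-1/2}\le\|x^*\|_2\le C\|x''\|_2\le C\xi\sqrt n,
\]
and $\xi\ge c/n$.

For $0\le s\le t$ we have $\min_j(A^\intercal X_s)_j\le sv$, so $a_i\cdot Y_s-sv\le H$ for all $i$. On the other hand, $\sum_ix^*_i(a_i\cdot Y_s-sv)\ge0$. Hence $\sum_ix_i^*|a_i\cdot Y_s-sv|\le2H$, and
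\begin{equation}\label{eq:top}
\sum_{i\in S}|a_i\cdot Y_s-sv|\le CnH.
\end{equation}

\textbf{Step 2: Partitioning into windows.}
Let $K'=\lfloor\kappa'n/(2R+2)\rfloor$. Starting from round $1$, cut the first $t$ rounds into consecutive windows, each as long as possible subject to using at most $K'$ distinct columns. Let $\Delta_1,\dots,\Delta_m$ be the column counts of the windows. Every window except the last accounts for at least $K'$ switches, including the switch at its end. Since $H\ge cn$,
\begin{equation}\label{eq:windows}
m\le1+H/K'\le CH/n.
\end{equation}

Let $w$ be a signed sum of at most $2R+2$ of the vectors $\Delta_r$. It has at most $\kappa'n$ nonzero coordinates, and it is a signed sum of at most $4R+4$ of the vectors $Y_s$. By \eqref{eq:top}, there is a number $u$ with $\sum_{i\in S}|a_i\cdot w-u|\le CnH$. So at least $K/2>\kappa n/4$ rows satisfy $|a_i\cdot w-u|\le CH$. By Lemma \ref{lem:slab}, there is a constant $D$ such that every such $w$ satisfies
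\begin{equation}\label{eq:tail}
\|w\|_{(R)}\le DH.
\end{equation}

\textbf{Step 3: Windows are short, apart from a few columns.}
Let $J$ be the set of columns $j$ with $\Delta_r(j)>DH$ for some $r$. We claim that $|J|\le2R+1$.

Otherwise, choose $2R+2$ columns of $J$ and a witnessing window for each. Let $w$ be the sum of the count vectors of the distinct chosen windows, with independent random signs. For each chosen column $j$, and any values of the other signs, at least one of the two signs of its window makes $|w_j|>DH$. So for some choice of signs, at least $R+1$ coordinates of $w$ exceed $DH$ in absolute value. This contradicts \eqref{eq:tail} and proves the claim.

Now apply \eqref{eq:tail} to a single $\Delta_r$. Those of its $R$ largest coordinates that lie outside $J$ are each at most $DH$. Its remaining coordinates sum to at most $\sqrt n\,DH$. By \eqref{eq:windows}, the number $t'$ of rounds in which a column outside $J$ is played satisfies
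\[
t'\le m\,(R+\sqrt n)\,DH\le CH^2/\sqrt n.
\]

\textbf{Step 4: Conclusion.}
If $t'\ge\gamma t$, then $H\ge c\,n^{1/4}\sqrt t$, as required. If $t'<\gamma t$, the restriction of $Y_t$ to $J$ has Euclidean norm at least $t/(2\sqrt{2R+1})$. Lemma \ref{lem:sparse} gives
\[
\max_i\,(AY_t)_i\ge\frac{bt}{2\sqrt{2R+1}}-\beta\gamma t.
\]
The uniform column strategy shows that $v\le\gamma$. Hence
\[
H\ge\max_i\,(AY_t)_i-tv\ge\Big(\frac{b}{2\sqrt{2R+1}}-(\beta+1)\gamma\Big)t\ge ct\ge ct^{2/3}.
\]
In every case $H_t\ge c\min\{t^{2/3},n^{1/4}\sqrt t\}$. Dividing by $t$ proves the theorem.
\end{proof}

\end{document}
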